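# Function Multicast with Feedback: Exact Capacity of Linear Networks and Approximate Capacity of Gaussian Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much feedback helps when every receiver in a wireless network wants the sum of the sources held by the transmitters. Earlier answers cover deterministic networks with two transmitters, two receivers and shift matrices. We characterize the feedback computation capacity of every single-hop linear deterministic network, with any numbers of transmitters and receivers and any channel matrices. It is the value of a finite linear program, and linear codes approach it. We also characterize the capacity of every single-hop Gaussian MIMO network to within a gap that is independent of the channel gains. The converse rests on Brascamp–Lieb inequalities. The achievability rests on a scheme that steers all interference into a prescribed subspace or ellipsoid. As one consequence, a single-antenna network whose channel matrix has rank $\mu$ and no zero row or column has exactly $\mu/(2\mu-1)$ degrees of freedom.

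## I. Introduction

Two-way links, first studied by Shannon [1], let a node adapt its transmissions to what it has heard. The most that a backward channel can offer to forward traffic is perfect feedback. The feedback capacity is therefore the benchmark for every interactive scheme.

This benchmark is poorly understood when the receivers want a function of the sources. For multicasting the sources themselves, the cut-set bound is tight [2]. For computing a sum at one receiver, duality with multicast gives a similar theory [3]. With several receivers the picture changes. General sum-networks are as hard as multiple-unicast networks [4]. In the single-hop Avestimehr–Diggavi–Tse (ADT) model [5], Suh, Goela and Gastpar [6] showed that the cut-set bound is not tight. They solved the symmetric two-user case without feedback and left a gap for more users.

The same authors observed that feedback can raise computation rates [7]. Suh and Gastpar [8] then found the feedback computation capacity of a two-transmitter two-receiver ADT network. Shin and Suh [9] charged for the feedback by sending it over a backward channel with its own traffic. They showed that both perfect-feedback capacities can sometimes be reached at once. These results depend on having four nodes and shift matrices. To our knowledge, no characterization was available for general channel matrices, for general numbers of nodes, or for Gaussian networks with several receivers.

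In this work we characterize the perfect-feedback computation capacity of all single-hop linear deterministic networks exactly, and that of all single-hop Gaussian networks to within a constant gap. The two answers have the same form, with subspaces and dimensions in the first replaced by ellipsoids and log-volumes in the second. The Gaussian result needs no genericity assumption and excludes no channel gains.

Our converse conditions on the sum, as in [6], and uses conditional independence of the sources, as in [9]. We then show that what remains is a Brascamp–Lieb problem, whose extremizers are known to be subgroups [10], [11] or Gaussians [12]–[14]. Sun [15] recently used the finite-field inequality in a converse for distributed linear computation. Our main contribution is a scheme showing that, with feedback, every configuration permitted by this converse can be realized. It combines block-Markov cooperation [16] with an encoder that processes its source backward in time. The encoder is a transmitter-side relative of retrospective decoding [17], [9]. The Gaussian version also uses Körner–Marton hashing [18].

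## II. Model

There are $K\ge2$ transmitters and $L\ge1$ receivers. We stack the channel outputs into a vector $Y=(Y_1,\dots,Y_L)$ with $b$ coordinates in total. The matrix $J_j$ selects the coordinates of receiver $j$, so $Y_j=J_jY$.

In the *deterministic model*,
$$Y(t)=\sum_{i=1}^K G_iX_i(t),$$
where the $G_i$ are arbitrary matrices over a finite field $\mathbb F$. The sources $W_1,\dots,W_K$ are independent and uniform on $\mathbb F^k$. A code with $N$ channel uses has rate $R=k/N$. Entropies are taken to base $|\mathbb F|$.

In the *Gaussian model*,
$$Y(t)=\sum_{i=1}^K G_iX_i(t)+\nu(t),\qquad \frac1N\sum_{t=1}^N\mathbb E\|X_i(t)\|^2\le1,$$
where the $G_i$ are arbitrary real matrices and the $\nu(t)$ are i.i.d. $\mathcal N(0,I)$. The sources are independent and uniform on $\mathbb F_p^k$. As in compute-and-forward [19], the prime $p$ is chosen with the code. The rate is $R=(k/N)\log p$ bits. By the singular value decomposition, only $G_iG_i^T$ matters, so in the proofs we may take $G_i$ to be $b\times b$.

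In both models, $X_i(t)$ is a function of $W_i$ and the past outputs $Y^{t-1}$. Receiver $j$ must recover $S=W_1+\dots+W_K$ from $Y_j^N$ alone. The capacity $C_{\sf pf}$ is the supremum of rates achievable with vanishing error probability.

For a $K$-tuple $x=(x_1,\dots,x_K)$ of $b$-vectors, let $\pi_ix=x_i$. Let $Ax=\sum_ix_i$ in the deterministic model and $Ax=K^{-1/2}\sum_ix_i$ in the Gaussian model. Put $A_j=J_jA$. In the deterministic model, define
$$\mathcal X=\operatorname{Im}G_1\times\dots\times\operatorname{Im}G_K,\qquad \rho_i=\dim\pi_i\mathcal X,\qquad r_j=\dim A_j\mathcal X .$$
In the Gaussian model, write $\ell(M)=\frac12\log\det M$ and define
$$\Omega_i=I+G_iG_i^T,\qquad \Omega=\operatorname{diag}(\Omega_1,\dots,\Omega_K),\qquad \rho_i=\ell(\Omega_i),\qquad r_j=\ell(A_j\Omega A_j^T).$$

## III. Main Results

**Theorem 1 (Deterministic Networks).** *$C_{\sf pf}$ is the largest $R\le\min_i\rho_i$ for which there is a random subspace $Z\subseteq\mathcal X$ satisfying*
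$$\mathbb E\dim Z\ge(K-1)R,\tag{1}$$
$$\mathbb E\dim\pi_iZ\le R\quad\text{for all }i,\tag{2}$$
$$R+\mathbb E\dim A_jZ\le r_j\quad\text{for all }j.\tag{3}$$
*Zero-error linear codes approach this rate.*

Since $\mathcal X$ has finitely many subspaces, this is a finite linear program.

**Theorem 2 (Gaussian Networks).** *Let $R^*$ be the largest $R\le\min_i\rho_i$ for which there is a matrix $Q$ with $I\preceq Q\preceq\Omega$ satisfying*
$$\ell(Q)\ge(K-1)R,\tag{4}$$
$$\ell(\pi_iQ\pi_i^T)\le R\quad\text{for all }i,\tag{5}$$
$$R+\ell(A_jQA_j^T)\le r_j\quad\text{for all }j.\tag{6}$$
*There is a constant $\Delta$, depending only on $K$ and $b$, such that $|C_{\sf pf}-R^*|\le\Delta$ for all channel matrices.*

*Proof of Theorems 1 and 2.* Section IV proves achievability and Section V proves the converse. ∎

We compare these results with two baselines.

**Baseline 1 (Cut-set Bound).** Let $C_{\sf cut}=\min_{i,j}\{\rho_i,r_j\}$. Then $C_{\sf pf}\le C_{\sf cut}$, up to a constant in the Gaussian model.

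**Baseline 2 (Four-node Symmetric ADT Network [8], [9]).** With $n$ direct and $m$ cross levels, $C_{\sf pf}=\frac23\max(m,n)$ if $m\ne n$, and $C_{\sf pf}=n$ if $m=n$.

**Corollary 1.** *Every deterministic network has $C_{\sf pf}\ge\frac K{2K-1}C_{\sf cut}$. Every Gaussian network has $R^*\ge\frac K{2K-1}C_{\sf cut}$.*

**Corollary 2.** *For a deterministic network with $K=L=2$, let $\kappa=\dim(\operatorname{Im}G_1\cap\operatorname{Im}G_2)$. Then*
$$C_{\sf pf}=\min\Big\{C_{\sf cut},\ \frac{r_1+r_2+\kappa}3\Big\}.$$

**Corollary 3.** *Let every node have one antenna. Let $G$ be an $L\times K$ matrix of rank $\mu$ with no zero row or column. The deterministic network with matrix $G$ has $C_{\sf pf}=\frac\mu{2\mu-1}$. For real $G$ and ${\sf SNR}\ge1$, the Gaussian network with matrix $\sqrt{\sf SNR}\,G$ has*
$$C_{\sf pf}=\frac{\mu}{2\mu-1}\cdot\frac12\log{\sf SNR}+O_G(1).$$

*Proof.* See Appendix A. ∎

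Corollary 2 contains Baseline 2, where $\kappa=0$ for $m\ne n$ and $\kappa=n$ for $m=n$. Corollary 3 with $\mu=K$ shows that the factor in Corollary 1 is best possible.

**Remark 1 (What is the subspace $Z$?).** Given $S$, the sources retain $(K-1)R$ units of uncertainty per channel use. The converse shows that all of it must be transmitted, and $Z$ is the space it occupies. Each transmitter contributes at most $R$ units, and receiver $j$ sees $A_jZ$ as interference. These constraints only count dimensions. The theorem says that feedback removes every further requirement of aligning the sources into their sum. □

**Remark 2 (What does this imply for two-way networks?).** Add any orthogonal backward channel with its own sources. Fixing the backward sources and noise turns a two-way code into a feedback code. Hence the two theorems bound the rate in each direction. Moreover, the deterministic scheme needs little feedback. It uses only two $R$-dimensional linear functions of $Y$, and each is a sum of terms computed by individual receivers. The required feedback is thus itself a function multicast, of rate $2R$, in the backward direction. □

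## IV. Proof of Achievability

We begin with an example that contains the main idea. We then treat general deterministic networks, and finally make the scheme robust to noise.

### A. Example: $Y_1=X_1\oplus X_2$, $Y_2=X_2\oplus X_3$

Without feedback the capacity is zero, because receiver 1 does not hear transmitter 3. We compute two sums per block of three time slots.

Identify the first two slots with $\mathbb F_4=\{0,1,\omega,\omega^2\}$. In block $t$, transmitter $i$ holds a symbol $m_i(t)\in\mathbb F_4$. In these two slots the transmitters send
$$x_1=m_1,\qquad x_2=\omega m_2,\qquad x_3=\omega^2m_3.$$
Since $(x_1+x_2)+\omega(x_2+x_3)=m_1+m_2+m_3$, feedback reveals $m(t)=\sum_im_i(t)$ to all transmitters.

These signals interfere in two slots, and we can afford only one. Let $s_i(t)\in\mathbb F_2^2$ be the contribution of $x_i$ to the two receivers in slot 2 of block $t$, and let $s(t)=\sum_is_i(t)$. Working backward from the last block, transmitter $i$ sets $m_i(t)=W_i(t)+s_i(t+1)$. Then
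$$m(t)=S(t)+s(t+1).$$
In slot 2 of block $t+1$, transmitters 1 and 3 add the two bits of $m(t)$. The interference in that slot cancels, and receiver $j$ sees the $j$th bit of $S(t)$.

By this time feedback has also revealed $s(t)$, and hence $S(t-1)$. Transmitter 2 adds the two bits of $S(t-1)$ in slots 2 and 3. A receiver that knows $S(t)$ can now read $S(t-1)$. Decoding backward gives rate $2/3$, which is the capacity by Corollary 3.

### B. Deterministic networks

The linear program has a rational optimum. Group several channel uses into one, and take the direct sum of the subspaces in the proportions given by the law of $Z$. We may then assume that $R$ is an integer and $Z$ is a fixed subspace.

A further $e$ uses of the network form one use of the same network over the degree-$e$ extension of $\mathbb F$. This preserves addition, dimensions and rates. So we may also assume $|\mathbb F|>\max(K,L)$.

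*Choice of spaces.* By (2) and $R\le\rho_i$, we can choose subspaces $V_i$ with $\pi_iZ\subseteq V_i\subseteq\operatorname{Im}G_i$ and $\dim V_i=R$. Put $V=\sum_iV_i$ and $\Theta=AZ$. The map $A$ sends $(V_1\times\dots\times V_K)/Z$ onto $V/\Theta$. Hence (1) gives
$$\dim V/\Theta\le KR-(K-1)R=R .$$
Since $\dim V\ge R$, we can shrink $\Theta$ until $\dim V/\Theta=R$. By (3), we still have $\dim J_j\Theta\le r_j-R$.

*Choice of maps.* We use the following linear maps:

- $\sigma:V\to\mathbb F^R$ has kernel $\Theta$, and $\psi$ is a right inverse of $\sigma$.
- $f:V\to\mathbb F^R$ is bijective on every $V_i$, and $\phi_i=(f|_{V_i})^{-1}$.
- $E:\mathbb F^R\to A\mathcal X$ is such that $J_jE$ is injective modulo $J_j\Theta$ for every $j$.

Each requirement on $f$ or $E$ is ensured by one determinant being nonzero. That determinant is a nonzero polynomial of degree at most one in each entry of the map. Since $|\mathbb F|>\max(K,L)$, the requirements can be met simultaneously.

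*Retrospective encoding.* Split $W_i$ into $W_i(1),\dots,W_i(B)\in\mathbb F^R$. Set $m_i(B+1)=m_i(B+2)=0$ and $u_i(t)=\phi_i(m_i(t))$. For $t=B,\dots,1$, transmitter $i$ computes
$$m_i(t)=W_i(t)-\sigma(u_i(t+1)).$$
This involves only its own source. Let $m(t)$ and $u(t)$ denote the sums over $i$. Let $m(0)=0$, and let $S(t)=0$ outside $1\le t\le B$. Then
$$m(t)=f(u(t)),\qquad S(t)=m(t)+\sigma(u(t+1))\qquad(1\le t\le B+1).\tag{7}$$

*Transmission.* At times $t=1,\dots,B+2$, the transmitters produce
$$Y(t)=u(t)+\psi(m(t-1))+E\,S(t-2).\tag{8}$$
Transmitter $i$ supplies $u_i(t)\in\operatorname{Im}G_i$. The last two terms lie in $\sum_i\operatorname{Im}G_i$ and are shared among the transmitters by a fixed linear rule.

This is causal, by induction on $t$. Suppose the transmitters know $u(1),\dots,u(t-1)$. By (7) they know the last two terms of (8). Subtracting these from the fed-back $Y(t)$ gives $u(t)$.

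*Decoding.* For $t\ge2$, (7) gives $\sigma\big(u(t)+\psi(m(t-1))\big)=S(t-1)$. Therefore
$$Y_j(t)-J_j\psi(S(t-1))\in J_jE\,S(t-2)+J_j\Theta .$$
By the choice of $E$, a receiver that knows $S(t-1)$ recovers $S(t-2)$. Starting from $S(B+1)=0$, each receiver recovers all $B$ sums. The rate $RB/(B+2)$ tends to $R$. ∎

**Remark 3 (Why encode backward in time?).** Interference must be cancelled at the moment it is sent, but feedback reveals it only afterward. The encoder therefore adds its share of the next block's interference to its current source symbol. The channel sums these shares one block early, masked by $S(t)$. Cancelling with the masked sum leaves behind only $S(t)$, which every receiver wants anyway. □

### C. Gaussian networks

In this subsection and Appendix B, all constants, including those in $O(\cdot)$, depend only on $K$ and $b$. Let $(R,Q)$ attain $R^*$. We may assume that $R$ exceeds any such constant, since otherwise rate zero suffices. Let $\mathcal E(M)=\{x:x^TM^{-1}x\le1\}$.

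*Step 1: Choice of ellipsoids.* By (5), $R\le\rho_i$ and continuity, there are matrices $V_i$ with $\pi_iQ\pi_i^T\preceq V_i\preceq\Omega_i$ and $\ell(V_i)=R$. Let $\hat V=K\operatorname{diag}(V_1,\dots,V_K)$, so that $Q\preceq\hat V$. Put
$$V=A\hat VA^T=\sum_iV_i,\qquad\Theta=AQA^T,\qquad\bar\Omega=\sum_i\Omega_i .$$
The quantity $\ell(M)-\ell(AMA^T)$ is $\ell$ of a Schur complement of $M$, so it increases with $M$. Hence (4) gives
$$\ell(V)-\ell(\Theta)\le\ell(\hat V)-\ell(Q)\le R+O(1).$$
Since $\ell(V)\ge R$, moving $\Theta$ toward $I$ if necessary gives
$$I\preceq\Theta\preceq V\preceq\bar\Omega,\qquad R\le\ell(V)-\ell(\Theta)\le R+O(1).\tag{9}$$
By (6) and $\bar\Omega=KA\Omega A^T$, we also have
$$\ell(J_j\Theta J_j^T)\le r_j-R,\qquad \ell(J_j\bar\Omega J_j^T)\ge r_j\ge R.\tag{10}$$
Choose $M$ such that $M\Theta M^T=I$ and $MVM^T$ is diagonal. Then $\|M\|\le1$, and $M^{-1}$ maps the unit ball onto $\mathcal E(\Theta)$.

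*Step 2: Choice of maps.*

**Lemma 1.** *There are a prime $p$ with $\log p=R+O(1)$, homomorphisms $f,g:\mathbb Z^b\to\mathbb F_p$, maps $\phi_i,\psi:\mathbb F_p\to\mathbb Z^b$, and a constant $c$ such that:*

*(a) $f(\phi_i(m))=m$ and $\phi_i(m)\in c\,\mathcal E(V_i)$ for all $m$;*

*(b) $g(\psi(m))=m$ and $M^{-1}\psi(m)\in c\,\mathcal E(V)$ for all $m$;*

*(c) for each constant $c'$, the map $g$ takes each value $O(1)$ times on $\mathbb Z^b\cap c'M\mathcal E(V)$.*

*Proof.* See Appendix B. ∎

Let $\sigma(x)\in\mathbb Z^b$ be the coordinatewise rounding of $Mx$. This map need not be additive.

*Step 3: An equivalent channel.* Put $c_0=2c+1$. Any $x_i\in c_0\mathcal E(\Omega_i)$ can be written as $G_i\xi_i+e_i$ with $\|\xi_i\|,\|e_i\|\le c_0$. Transmitter $i$ sends $\xi_i/c_0$, and the output is scaled by $c_0$. This gives a channel
$$Y'=\sum_ix_i+e,\qquad\|e\|\le c_0(K+\|\nu\|).$$
Over $n$ uses, the total energy of $e$ is $O(n)$ with probability tending to one. We work on this event below.

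Every vector in $\mathcal E(\bar\Omega)$ is a sum of vectors from $\mathcal E(\Omega_1),\dots,\mathcal E(\Omega_K)$. So the transmitters can send such a vector jointly if all of them know it.

*Step 4: Encoding.* Split $W_i$ into $B$ blocks in $\mathbb F_p^n$, and apply all maps symbol by symbol. With the boundary conventions of Section IV-B, set
$$u_i(t)=\phi_i(m_i(t)),\qquad s_i(t)=g(\sigma(u_i(t))),\qquad m_i(t)=W_i(t)-s_i(t+1).$$
We take $\phi_i(0)=0$. Summing over $i$ gives $m(t)=f(u(t))$ and $S(t)=m(t)+s(t+1)$.

For each block $t$, draw a codebook with one word $(v_t(a),v_t'(a))$ of length $n+n'$ for each $a\in\mathbb F_p^n$. Its symbols are i.i.d. uniform on $\mathcal E(\bar\Omega)$. Also draw a uniformly random linear hash $\Xi_t:\mathbb F_p^{2n}\to\mathbb F_p^{k'}$. Each block $t=1,\dots,B+2$ has three phases:

1. For $n$ uses, send $u(t)+M^{-1}\psi(m(t-1))+v_t(S(t-2))$ over the equivalent channel.
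2. For $n'$ uses, send $v'_t(S(t-2))$ over the equivalent channel.
3. One at a time, each transmitter $i$ sends $\Xi_t(m_i(t),s_i(t))$ with a point-to-point code, which is decoded from the fed-back output $Y$.

The transmitters use their common estimates of $m(t-1)$ and $S(t-2)$. The power constraint holds whether or not these estimates are correct. To bound the probability of a first error, we analyze the system in which the true values are used.

*Step 5: Decoding at the transmitters.* Subtracting the common terms in Phase 1 gives $u(t)+e$. The integer vector $u(t)$ lies within distance $O(\sqrt n)$ of this observation. Since $\|M\|\le1$, the integer vector $\sum_i\sigma(u_i(t))$ lies within distance $O(\sqrt n)$ of $M$ times the observation.

A ball of radius $O(\sqrt n)$ in $\mathbb R^{bn}$ has volume $2^{O(n)}$ and contains at most $2^{O(n)}$ integer points. Applying $f$ and $g$ therefore places $(m(t),s(t))$ in a list of size at most $2^{c_1n}$. This list does not depend on $\Xi_t$.

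Take $k'=\lceil(c_1+1)n/\log p\rceil$. The hashes from Phase 3 add up to $\Xi_t(m(t),s(t))$. This identifies the correct list entry with error probability at most $2^{-n}$. The transmitters thus learn $m(t)$ and $S(t-1)$.

Each hash has $O(n)$ bits for large $n$. The channel from transmitter $i$ to $Y$ has capacity at least $\rho_i-O(1)\ge R/2$. So Phase 3 takes $O(n/R)$ uses.

*Step 6: Decoding at the receivers.* For $t\ge3$, put
$$w(t)=\sum_i\sigma(u_i(t))+\psi(m(t-1)).$$
Each symbol of $w(t)$ lies in $\mathbb Z^b\cap O(1)M\mathcal E(V)$, and $g(w(t))=S(t-1)$. By Lemma 1(c), $S(t-1)$ confines $w(t)$ to at most $2^{O(n)}$ values. Moreover, each symbol of
$$u(t)+M^{-1}\psi(m(t-1))-M^{-1}w(t)$$
is $M^{-1}$ times a bounded rounding error, and so lies in $O(1)\mathcal E(\Theta)$.

Suppose receiver $j$ knows $S(t-1)$. Since $\Theta\succeq I$, its Phase 1 output minus $J_jv_t(S(t-2))$ lies in a known union of $2^{O(n)}$ translates of
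$$\Big\{(x_1,\dots,x_n):\ \sum_{\tau=1}^n x_\tau^T(J_j\Theta J_j^T)^{-1}x_\tau\le c_2n\Big\}.$$
By (10), this union has volume at most $2^{n(r_j-R+O(1))}$. The corresponding difference in Phase 2 lies in a ball of volume $2^{O(n')}$. The receiver looks for the unique codeword consistent with both conditions.

A wrong codeword is independent of the outputs in these two phases. By (10), each of its symbols, after projection by $J_j$, has density at most $2^{-r_j+O(1)}$. The probability that some wrong codeword is consistent is therefore at most
$$p^n\,2^{-n(R-O(1))}\,2^{-n'(r_j-O(1))}\le2^{O(n)-n'R/2}.$$
This tends to zero for $n'=\lceil c_3n/R\rceil$ with $c_3$ large enough. Decoding backward recovers all $B$ blocks.

For fixed $B$, the total error probability vanishes as $n\to\infty$, so a good deterministic code exists. Letting $B\to\infty$ gives the rate
$$\frac{\log p}{1+O(1/R)}\ge R-O(1).\qquad∎$$

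## V. Proof of Converse

We give the transmitters more than the output feedback. In the deterministic model, let $T_i=G_iX_i$. In the Gaussian model, let $T_i=\sqrt K\,G_iX_i+\nu_i$, with independent standard Gaussian noises $\nu_i$. In both cases $T=(T_1,\dots,T_K)$ reproduces the channel through $Y=AT$. We allow $X_i(t)$ to depend on $(W_i,T^{t-1})$.

Consider codes with vanishing error probability. Fano's inequality gives $H(S|Y_j^N)\le N\epsilon_N$ with $\epsilon_N\to0$. Let $U_t=(S,T^{t-1})$. For an independent uniform time $\tau$, put $X=X(\tau)$, $T=T(\tau)$ and $U=(U_\tau,\tau)$.

**Lemma 2.** *For all $i$ and $j$,*
$$I(X;T|U)\ge(K-1)R-K\epsilon_N,\tag{11}$$
$$I(X;\pi_iT|U)\le R,\tag{12}$$
$$R+I(X;A_jT|U)\le I(X;A_jT)+\epsilon_N,\tag{13}$$
$$R\le I(X_i;T_i)+\epsilon_N.\tag{14}$$

*Proof.* Write $W=(W_1,\dots,W_K)$, and let $W_{-i}$ omit $W_i$. The likelihood of $T^t$ is a product of $K$ factors, of which the $i$th depends on $W$ only through $W_i$. So the sources are independent given $T^t$. It follows that
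$$H(W_i|T^N)=H(W_i|T^N,W_{-i})=H(S|T^N,W_{-i})\le N\epsilon_N.\tag{15}$$

For (11), we have
$$NI(X;T|U)\overset{(a)}=\sum_tI(W;T(t)|U_t)=H(W|S)-H(W|S,T^N)\overset{(b)}\ge N(K-1)R-NK\epsilon_N .$$
Here $(a)$ holds because $X(t)$ is a function of $(W,U_t)$ and the channel is memoryless, and $(b)$ uses (15).

For (12), $X_i(t)$ is a function of $(W_i,U_t)$, and $T_i(t)$ depends only on $X_i(t)$ and fresh noise. Hence
$$NI(X;\pi_iT|U)=\sum_tI(W_i;T_i(t)|U_t)\le I(W_i;T^N|S)\le NR .$$

For (13), read $H$ as differential entropy for Gaussian outputs. Then
$$N(R-\epsilon_N)\le H(Y_j^N)-H(Y_j^N|S)\overset{(c)}\le NI(U;A_jT)\overset{(d)}=N\big[I(X;A_jT)-I(X;A_jT|U)\big].$$
Here $(c)$ uses the chain rule and the fact that conditioning reduces entropy, and $(d)$ uses the Markov chain $U-X-T$.

For (14), (15) gives
$$N(R-\epsilon_N)\le I(W_i;T^N)\overset{(e)}=\sum_tI(W_i;T_i(t)|T^{t-1})\le NI(X_i;T_i).$$
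Here $(e)$ holds because $(W_i,T_i(t))$ is independent of the other components of $T(t)$ given $T^{t-1}$. ∎

*Converse for Theorem 1.* In the deterministic model, $I(X;PT|U)=H(PT|U)$ for every linear map $P$. Also $I(X;A_jT)\le r_j$ and $I(X_i;T_i)\le\rho_i$. Apply Lemma 3 below to the maps $\pi_i$ and $A_j$. Then (11)–(14) give (1)–(3) and $R\le\rho_i$, each up to $K\epsilon_N$. The laws of $Z$ form a compact set, so we may let $N\to\infty$. ∎

**Lemma 3.** *Let $T$ be a random vector in $\mathcal X$, let $U$ be any random variable, and let $P_1,\dots,P_m$ be linear maps. There is a random subspace $Z\subseteq\mathcal X$ with*
$$\mathbb E\dim Z\ge H(T|U),\qquad\mathbb E\dim P_kZ\le H(P_kT|U)\quad\text{for all }k.$$

*Converse for Theorem 2.* The power constraints give $I(X_i;T_i)\le\rho_i+b\log K$ and $I(X;A_jT)\le r_j+b\log K$. Apply Lemma 4 below to the input $\sqrt KX$, with $\Gamma=\operatorname{diag}(G_1,\dots,G_K)$, $d=Kb$, $P=K^2$, and the maps $\pi_i$ and $A_j$. For large $N$, (11)–(14) then give all constraints of Theorem 2 up to a constant depending only on $K$ and $b$. Lemma 5 completes the proof. ∎

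**Lemma 4.** *Let $X\in\mathbb R^d$ satisfy $\mathbb E\|X\|^2\le P$. Let $T=\Gamma X+\nu$, where $\Gamma$ is $d\times d$ and $\nu\sim\mathcal N(0,I)$ is independent of $(X,U)$. Let $P_1,\dots,P_m$ satisfy $P_kP_k^T=I$. There is a matrix $Q$ with $I\preceq Q\preceq I+\Gamma\Gamma^T$ such that*
$$\ell(Q)\ge I(X;T|U)-(P+d),\qquad\ell(P_kQP_k^T)\le I(X;P_kT|U)+(P+d)\quad\text{for all }k.$$

**Lemma 5.** *Suppose $I\preceq Q\preceq\Omega$, and $(R,Q)$ violates each of (4)–(6) and $R\le\rho_i$ by at most $c$. Then $R\le R^*+9Kc$.*

Lemmas 3 and 4 are forms of the Brascamp–Lieb inequality. For completeness, Appendices C and D prove them, together with Lemma 5.

## VI. Conclusion

We determined the feedback capacity for multicasting a sum over every single-hop linear deterministic network, and over every single-hop Gaussian network to within a constant gap. With feedback, the only constraints are those on the dimensions, or volumes, of the projections of the interference.

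We did not optimize the gap, and the Gaussian scheme uses a field size that grows with the rate. The full two-way region of a general network with limited backward links remains open. It contains the problem without feedback as a special case.

## Appendix A: Proof of Corollaries 1–3

*Corollary 1.* Let $R=\frac K{2K-1}C_{\sf cut}$ and $\theta=\frac{K-1}{2K-1}$. Choose $V_i\subseteq\operatorname{Im}G_i$ of dimension $C_{\sf cut}$. Take $Z=V_1\times\dots\times V_K$ with probability $\theta$, and $Z=0$ otherwise. Then
$$\mathbb E\dim Z=(K-1)R,\qquad\mathbb E\dim\pi_iZ\le R,\qquad\mathbb E\dim A_jZ\le\theta r_j\le r_j-R.$$
In the Gaussian model, use the matrix $Q_z$ of (18) with $z=\theta C_{\sf cut}$.

*Corollary 2.* The kernel of $A$ on $\mathcal X$ has dimension $\kappa$. So $\dim Z\le\dim A_1Z+\dim A_2Z+\kappa$, and (1) and (3) give $3R\le r_1+r_2+\kappa$.

Conversely, let $R$ be the claimed value. Choose a basis of $\mathcal X$ adapted to $\ker A_1$ and $\ker A_2$. It has $\kappa$ vectors seen by neither receiver, $\alpha_j$ seen only by receiver $j$, and $\gamma$ seen by both, where $r_j=\alpha_j+\gamma$. Let $Z$ be spanned by a random subset of this basis, with the following expected numbers of each type:

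- If $R\le\gamma$, take $(\kappa,\alpha_1,\alpha_2,\gamma-R)$. The total is $\rho_1+\rho_2-R\ge R$.
- If $R>\gamma$, take $(\kappa,r_1-R,r_2-R,0)$. The total is $\kappa+r_1+r_2-2R\ge R$.

In both cases (3) holds. Discard vectors at random until $\mathbb E\dim Z=R$. Then (1) and (2) hold as well.

*Corollary 3.* Identify $\mathcal X$ with $\mathbb F^K$, and note that $\rho_i=r_j=1$. Complete $\mu$ independent rows of $G$ to a basis with $K-\mu$ coordinate functionals. Then $\dim Z$ is at most the sum of the dimensions of the $K$ corresponding images. Hence (1)–(3) give
$$(K-1)R\le\mu(1-R)+(K-\mu)R ,\tag{16}$$
that is, $R\le\delta:=\mu/(2\mu-1)$. For achievability, let $Z$ be $\mathbb F^K$, $\ker G$ or $0$, with probabilities $1-\delta$, $2\delta-1$ and $1-\delta$. This satisfies (1)–(3) with $R=\delta$.

In the Gaussian case, let $\Gamma$ be block diagonal with the columns of $G$ as blocks. Every admissible $Q$ equals $I+{\sf SNR}\,\Gamma F\Gamma^T$ for some $K\times K$ matrix $0\preceq F\preceq I$. Put $F'=I+{\sf SNR}\,F$, and let $g_j$ be row $j$ of $G$. Up to $O_G(1)$, the log-determinants in (4)–(6) are $\ell(F')$, $\frac12\log F'_{ii}$ and $\frac12\log(g_jF'g_j^T)$. To the same accuracy, $\rho_i=r_j=\frac12\log{\sf SNR}$.

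Hadamard's inequality in the basis above gives (16), with $1$ replaced by $\frac12\log{\sf SNR}$ and an error of $O_G(1)$. For the lower bound, take
$$F=\tfrac12\big({\sf SNR}^{\delta-1}\Pi+{\sf SNR}^{-\delta}I\big),$$
where $\Pi$ is the orthogonal projector onto $\ker G$. All constraints hold up to $O_G(1)$ at $R=\frac\delta2\log{\sf SNR}$. Now apply Lemma 5 and Theorem 2. ∎

## Appendix B: Proof of Lemma 1

*Part (a).* The ellipsoid $\mathcal E(V_i)$ contains the unit ball and has $2^R$ times its volume. Round a constant dilate of it to $\mathbb Z^b$ and compare volumes. This gives a set $\Lambda_i\subseteq\mathbb Z^b\cap c_4\mathcal E(V_i)$ with $n_0=\lceil2^R\rceil$ points, for a constant $c_4\ge1$.

All eigenvalues of $V_i$ are at least one, so these points have norm at most $c_42^R$. By Bertrand's postulate, there is a prime $p$ with $2c_42^R<p\le6c_42^R$. The points of each $\Lambda_i$ are then distinct modulo $p$.

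Let $f(x)=\langle a,x\rangle\bmod p$, with $a$ uniform on $\mathbb F_p^b$. Count the ordered pairs of distinct points in the same $\Lambda_i$ that have equal images. Their expected number is at most $Kn_0^2/p\le Kn_0$. Fix an $a$ that attains this bound. The Cauchy–Schwarz inequality gives $|f(\Lambda_i)|\ge n_0/(K+1)$ for every $i$.

The Cauchy–Davenport theorem states that $|\mathcal A+\mathcal B|\ge\min(p,|\mathcal A|+|\mathcal B|-1)$ for nonempty $\mathcal A,\mathcal B\subseteq\mathbb F_p$. Since $R$ is large, the sum of a constant number of copies of $f(\Lambda_i)$ is all of $\mathbb F_p$. Let $\phi_i(m)$ be a sum of that many points of $\Lambda_i$ whose image is $m$.

*Parts (b) and (c).* Write $MVM^T=\operatorname{diag}(\lambda_1^2,\dots,\lambda_b^2)$. By (9), $\lambda_k\ge1$ and $2^R\le\prod_k\lambda_k=O(2^R)$. Put $n_k=\lceil6c_4\lambda_k\rceil$, so that $p\le\prod_kn_k=O(p)$. Define
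$$g(w)=w_1+n_1w_2+n_1n_2w_3+\dots+n_1\cdots n_{b-1}w_b\bmod p .$$
On the box $\prod_k\{0,\dots,n_k-1\}$, the integer sum takes each value from $0$ to $\prod_kn_k-1$ exactly once. So $g$ is onto and $O(1)$-to-one on this box, and on each integer translate of it.

Let $\psi$ select a preimage in the box. The box lies in $O(1)M\mathcal E(V)$, which proves (b). The set $\mathbb Z^b\cap c'M\mathcal E(V)$ is covered by $O(1)$ translates of the box, which proves (c). ∎

## Appendix C: Proof of Lemma 3

By the separating hyperplane theorem, it suffices to show the following for all weights $p_k\ge0$. The functional
$$\Phi(T)=H(T)-\sum_kp_kH(P_kT)$$
is maximized by the uniform law on a subspace. Indeed, we can then apply this bound for each value of $U$ and average. A hyperplane with zero weight on $H(T)$ is handled by $Z=0$. We use the doubling argument of [11], [20].

Let $T$ and $T'$ be independent maximizers with value $\Phi^*$, and let $D=T+T'$. Then
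$$H(T)+H(T')=H(D)+H(T|D),$$
$$H(P_kT)+H(P_kT')\ge H(P_kD)+H(P_kT|D).$$
Hence $2\Phi^*\le\Phi(D)+\Phi^*$, so $D$ is also a maximizer.

By compactness, choose a maximizer $T$ of largest entropy. Translate it so that $0$ is in its support. For a scalar $a\ne0$, let $T'$ be $a$ times an independent copy of $T$, which is again a maximizer. Then
$$H(T+T')\le H(T)=H(T+T'|T'),$$
so $T+T'$ is independent of $T'$. Thus $T+ax$ has the same law as $T$ for every $x$ in the support. The law of $T$ is invariant under the span of its support, and is therefore uniform on that span. ∎

## Appendix D: Proof of Lemmas 4 and 5

We first record two known facts. The first is the geodesic convexity underlying the Brascamp–Lieb problem [21]. The second is Gaussian extremality [12], [14], which we prove by the semigroup method of [13].

**Claim 1.** *Any two matrices $Q_0,Q_1$ between $I$ and $\Omega$ are joined by a path $Q_\theta$ between $I$ and $\Omega$ along which $\ell(Q_\theta)$ is affine and $\ell(PQ_\theta P^T)$ is convex, for every $P$ of full row rank.*

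*Proof.* Write $Q_0=MM^T$ and $Q_1=MDM^T$ with $D$ diagonal, and put $Q_\theta=MD^\theta M^T$. Then $\ell(Q_\theta)$ is affine. By the Cauchy–Binet formula, $\det(PQ_\theta P^T)$ is a nonnegative combination of exponentials in $\theta$, so it is log-convex. Finally, $x^TQ_\theta x$ and $x^TQ_\theta^{-1}x$ are convex in $\theta$. This gives $Q_\theta\preceq\Omega$ and $Q_\theta^{-1}\preceq I$. ∎

**Claim 2.** *Given matrices $B_k$ and weights $p_k\ge0$, let $\nu_k$ be standard Gaussian noises independent of $X'$. Among $X'$ with a density and finite second moment, the functional*
$$h(X')-\sum_kp_kh(B_kX'+\nu_k)-\tfrac{\log e}2\,\mathbb E\|X'\|^2$$
*is maximized by a centered Gaussian with covariance $F\preceq I$.*

*Proof.* We work in nats. The function
$$\ln\det F-\sum_kp_k\ln\det(I+B_kFB_k^T)-\operatorname{tr}F$$
is at most $\ln\det F-\operatorname{tr}F$, so it has a maximizer $F\succ0$. Put $M_k=I+B_kFB_k^T$ and $C_k=M_k^{-1/2}B_kF^{1/2}$. Stationarity reads
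$$\sum_kp_kC_k^TC_k=I-F.$$
In particular $F\preceq I$.

Let $\xi=F^{-1/2}X'$ and $\eta_k=M_k^{-1/2}(B_kX'+\nu_k)$. Then $\eta_k$ is the output of the channel $\xi\mapsto C_k\xi+(I-C_kC_k^T)^{1/2}\nu_k$. Let $\gamma$ denote a standard Gaussian law. Expanding the divergences and using stationarity shows that the claim is equivalent to
$$\sum_kp_kD(\eta_k\|\gamma)\le D(\xi\|\gamma).\tag{17}$$

Let $\xi_s=e^{-s}\xi+\sqrt{1-e^{-2s}}\,\nu'$, with $\nu'$ an independent standard Gaussian, and define $\eta_{k,s}$ likewise. The same channel takes the law of $\xi_s$ to that of $\eta_{k,s}$. If $\xi_s$ has density $q_s$ relative to $\gamma$, then $\eta_{k,s}$ has relative density
$$y\mapsto\mathbb E\,q_s\big(C_k^Ty+(I-C_k^TC_k)^{1/2}\nu'\big).$$
Its logarithmic gradient at $y$ is $\mathbb E[C_k\nabla\ln q_s(\xi_s)\mid\eta_{k,s}=y]$. By Jensen's inequality, the Fisher informations $\mathcal J$ relative to $\gamma$ satisfy
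$$\sum_kp_k\mathcal J(\eta_{k,s})\le\sum_kp_k\mathbb E\|C_k\nabla\ln q_s(\xi_s)\|^2\le\mathcal J(\xi_s).$$
Integrating with de Bruijn's identity, $D(\xi\|\gamma)=\int_0^\infty\mathcal J(\xi_s)\,ds$, gives (17). ∎

*Proof of Lemma 4.* Put $I_0=I(X;T|U)$ and $I_k=I(X;P_kT|U)$. By Claim 1, the set of vectors $(x_0,\dots,x_m)$ with $x_0\le\ell(Q)$ and $x_k\ge\ell(P_kQP_k^T)$ for some admissible $Q$ is convex. It is also closed. By separation, it suffices to find, for any weights $p_k\ge0$, an admissible $Q$ with
$$I_0-\sum_kp_kI_k\le\ell(Q)-\sum_kp_k\ell(P_kQP_k^T)+(P+d)\Big(1+\sum_kp_k\Big).$$
Zero weight on $x_0$ is handled by $Q=I$.

Let $\Lambda=(I+\Gamma^T\Gamma)^{-1}$ and $X'=X+\nu'$, with $\nu'\sim\mathcal N(0,\Lambda)$ independent of $(X,U)$. Then $\mathbb E\|X'\|^2\le P+d$. Since $\Gamma\Lambda\Gamma^T\preceq I$, the output $T$ is a degraded version of $X'$. Hence
$$I_0\le h(X'|U)-\ell(2\pi e\Lambda).$$

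Let $B_k=P_k\Gamma$, with $d_k$ rows. Jointly with $U$, the vector $B_kX'+\nu_k$ has the law of $P_kT+e_k$, where $e_k$ is an independent Gaussian with covariance at most $I$. Adding $e_k$ raises the conditional entropy by
$$I(e_k;P_kT+e_k|U)\le I(e_k;P_k\nu+e_k)\le d_k/2.$$
Therefore
$$h(B_kX'+\nu_k|U)\le I_k+\tfrac{d_k}2\log(2\pi e)+\tfrac{d_k}2 .$$

Apply Claim 2 for each value of $U$ and average. This gives
$$I_0-\sum_kp_kI_k\le\ell(F)-\ell(\Lambda)-\sum_kp_k\ell(I+B_kFB_k^T)+(P+d)+\sum_kp_k\tfrac{d_k}2 .$$
Take $Q=I+\Gamma F\Gamma^T$, which is admissible because $F\preceq I$. Then $P_kQP_k^T=I+B_kFB_k^T$, and
$$\ell(F)-\ell(\Lambda)=\ell\big(F+F^{1/2}\Gamma^T\Gamma F^{1/2}\big)\le\ell(Q).\qquad∎$$

*Proof of Lemma 5.* The hypotheses give $R\le C_{\sf cut}+c$. So we may assume $C_{\sf cut}>8Kc$. For $0\le z\le C_{\sf cut}$, define
$$Q_z=\operatorname{diag}\big(\Omega_1^{z/\rho_1},\dots,\Omega_K^{z/\rho_K}\big).\tag{18}$$
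Then $\ell(Q_z)=Kz$ and $\ell(\pi_iQ_z\pi_i^T)=z$. Also $Q_z\preceq\Omega^{z/C_{\sf cut}}$. Claim 1, applied to the path from $I$ to $\Omega$, therefore gives $\ell(A_jQ_zA_j^T)\le zr_j/C_{\sf cut}$.

Take $R_0=C_{\sf cut}/4$ and $z=(1-\frac1{2K})R_0$. The pair $(R_0,Q_z)$ satisfies every constraint with margin at least $C_{\sf cut}/(8K)$. Move from $Q$ toward $Q_z$ along the path of Claim 1, stopping at $\theta=8Kc/C_{\sf cut}$. The resulting matrix satisfies every constraint at rate $(1-\theta)R+\theta R_0$. Hence
$$R^*\ge R-\theta(C_{\sf cut}+c)\ge R-9Kc.\qquad∎$$
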